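\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb A^1}
\newcommand{\m}{\mathfrak m}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\IF}{\operatorname{IF}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Staircase immanants are Schur $P$-positive]{Staircase Kazhdan--Lusztig immanants\\ are Schur $P$-positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ardila--Serrano and DeWitt proved that staircase skew Schur functions are Schur $P$-positive. These functions are determinants of Jacobi--Trudi matrices whose row indices all have the same parity. We extend their theorem from the determinant to the whole dual canonical basis: a Kazhdan--Lusztig immanant of such a matrix is Schur $P$-positive whenever it lies in the span of the $P$-functions, and a matching condition decides when it does. We also prove that, for staircase skew shapes, the cell transfer and log-concavity inequalities of Lam, Postnikov and Pylyavskyy hold in the $P$-basis.
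\end{abstract}

\maketitle

\section{Introduction}

The Schur functions $s_\lambda$ govern the Schubert calculus of ordinary Grassmannians, and the Schur $P$-functions play the same role for Lagrangian Grassmannians. The latter span the ring $\Gamma$ generated by the odd power sums. Each of them is Schur positive, but a Schur positive element of $\Gamma$ need not be Schur $P$-positive, as $s_3+s_{111}=P_3-P_{21}$ shows.

Stanley conjectured that $s_{\delta_n/\mu}$ is Schur $P$-positive when $\delta_n$ is a staircase. This was proved by Ardila and Serrano \cite{AS}, with a tableau rule for the coefficients, and independently by DeWitt \cite{DeW}. Hamaker, Marberg and Pawlowski \cite{HMP} extended the positivity to involution Stanley symmetric functions, and Choi and Kwon \cite{CK} gave a proof using crystals. DeWitt also showed that the only skew Schur functions in $\Gamma$ are products of staircase ones, so the theorem cannot be improved among Jacobi--Trudi determinants.

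Our aim is to go beyond determinants. The determinant is one member of the basis of Kazhdan--Lusztig immanants, all of which are Schur positive on Jacobi--Trudi matrices \cite{Hai,RS}. We call such a matrix \emph{Hurwitz} if its row indices have the same parity, as they do for $\delta_n/\mu$. We determine exactly which Kazhdan--Lusztig immanants of Hurwitz matrices are Schur $P$-positive: they are the ones that lie in $\Gamma$, and we list them. We then prove Schur $P$-positive versions of two inequalities from \cite{LPP}. To our knowledge only Schur positivity was known for these immanants and inequalities.

Section \ref{sec:prelim} collects background on immanants. In Section \ref{sec:hurwitz} we find a necessary condition for a Hurwitz immanant to lie in $\Gamma$. Section \ref{sec:main} states the results, Theorems \ref{th:main} and \ref{th:ineq}. Section \ref{sec:flags} contains the two key propositions, on degenerations of varieties of isotropic flags, and Section \ref{sec:proof} deduces the theorems.

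Several ideas are borrowed. The link between staircases and the Lagrangian Grassmannian was studied by Purbhoo \cite{Pur}. Degenerating a semisimple operator to a nilpotent one is a standard device of Springer theory \cite{CG}, and our limits lie in Kato's exotic Springer fibers \cite{Kat}. The passage from cell transfer to log-concavity follows \cite{LPP}.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{Mac} for the ring $\Lambda$ of symmetric functions over $\QQ$, with $h_k=0$ for $k<0$. The functions $P_\kappa$, for strict partitions $\kappa$, are a basis of $\Gamma=\QQ[p_1,p_3,\ldots]$, and $Q_\kappa=2^{\ell(\kappa)}P_\kappa$. We write $f\ge_P g$ if $f-g$ is a nonnegative combination of the $P_\kappa$. The derivation $p_2^\perp=2\,\partial/\partial p_2$ kills $\Gamma$ and sends $h_k$ to $h_{k-2}$. Let $\delta_n=(n,\ldots,2,1)$. The symbols $\vee$ and $\wedge$ denote coordinatewise maximum and minimum.

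For $w\in S_M$, the \emph{Kazhdan--Lusztig immanant} of an $M\times M$ matrix $A$ is
\[
\Imm_w(A)=\sum_{v\ge w}(-1)^{\ell(v)-\ell(w)}\,\mathsf P_{w_0v,w_0w}(1)\,A_{1,v(1)}\cdots A_{M,v(M)},
\]
where $\mathsf P$ denotes Kazhdan--Lusztig polynomials. The identity permutation gives $\det A$. A \emph{Jacobi--Trudi matrix} is a matrix $(h_{r_i-c_j})$ for integers $r_1\ge\cdots\ge r_M$ and $c_1\ge\cdots\ge c_M$. Repetitions are allowed.

\begin{theorem}[Haiman \cite{Hai}, Rhoades--Skandera \cite{RS}]\label{th:haiman}
Kazhdan--Lusztig immanants of Jacobi--Trudi matrices are Schur positive.
\end{theorem}

Fix $n$. Let $x=(x_{r,c})$ be a matrix of indeterminates with rows labeled $r=2n-1,\ldots,3,1$ and columns labeled by $c\ge0$, both in decreasing order. The nonzero polynomials $\Imm_w(x_{r_i,c_j})$, for weakly decreasing sequences $(r_i)$ and $(c_j)$, form the \emph{dual canonical basis} of $\QQ[x]$ \cite{Du,Ska}. For each monomial $\m$ exactly one of them has $\prod_i x_{r_i,c_{w(i)}}=\m$, and we call it $b_\m$.

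A monomial is \emph{semistandard} if, for each $r\ge3$, there is a bijection from its factors in row $r$ to its factors in row $r-2$ which strictly decreases the column label. We use three standard facts. The first is immediate from the definition, the second is in \cite{Du,Bru}, and the third is Lusztig's positivity theorem \cite[Theorem 14.4.13]{Lus}, transported to matrices as in \cite{Bru}.
\begin{itemize}
\item[(B1)] Every monomial in $b_\m-\m$ is obtained from $\m$ by one or more moves $x_{r,c}x_{r',c'}\mapsto x_{r,c'}x_{r',c}$ with $r>r'$ and $c>c'$.
\item[(B2)] The $b_\m$ with $\m$ semistandard are a basis of the algebra generated by the $n\times n$ minors of $x$.
\item[(B3)] For $r\ge 3$, the derivation $\partial_r=\sum_c x_{r-2,c}\,\partial/\partial x_{r,c}$ sends each $b_\m$ to a nonnegative combination of basis elements.
\end{itemize}

\section{The immanants of Hurwitz matrices}\label{sec:hurwitz}

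\begin{definition}
A Jacobi--Trudi matrix $(h_{r_i-c_j})$ is \emph{Hurwitz} if all the $r_i$ have the same parity. Let $\phi:\QQ[x]\to\Lambda$ be the homomorphism $x_{r,c}\mapsto h_{r-c}$.
\end{definition}

Adding a constant to all $r_i$ and $c_j$, we may assume that the $r_i$ are odd and positive and that $c_j\ge0$. So every nonzero immanant of a Hurwitz matrix is some $\phi(b_\m)$. The maximal minor of $x$ with columns $\mu_j+n-j$ is sent to $s_{\delta_n/\mu}$.

Let $I$ be the ideal generated by the $x_{r,c}$ with $r<c$. It is killed by $\phi$.

\begin{lemma}\label{lem:ideal}
The ideal $I$ is spanned by the $b_\m$ with $\m\in I$. If $\m\notin I$ then $\phi(b_\m)\neq0$.
\end{lemma}

\begin{proof}
A move in (B1) takes monomials of $I$ to monomials of $I$, so the first claim follows by triangularity. A move also increases $\sum(r-c)^2$, summed over the factors, by $2(r-r')(c-c')>0$. Hence the product $\phi(\m)$ of $h_k$'s is not cancelled in $\phi(b_\m)$.
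\end{proof}

\begin{lemma}\label{lem:p2}
The function $p_2^\perp\phi(b_\m)$ is Schur positive. If it is zero, then $\partial_rb_\m\in I$ for all $r$.
\end{lemma}

\begin{proof}
We have $p_2^\perp\circ\phi=\sum_{r\ge3}\phi\circ\partial_r$, because both sides are derivations along $\phi$ which agree on the variables. Now apply (B3), Theorem \ref{th:haiman} and Lemma \ref{lem:ideal}.
\end{proof}

If $\m$ has degree $M$, with $d_r$ factors in row $r$, put $\m^+=\m\prod_r x_{r,r}^{M-d_r}$. This monomial has $M$ factors in every row.

\begin{lemma}\label{lem:pad}
If $\m\notin I$, then $b_{\m^+}\equiv b_\m\prod_r x_{r,r}^{M-d_r} \pmod I$. In particular $\phi(b_{\m^+})=\phi(b_\m)$.
\end{lemma}

\begin{proof}
It suffices to multiply by one variable $x_{r,r}$. Write $b_\m=\Imm_w(x_{r_i,c_j})$. Insert a row labeled $r$ after all rows with $r_i\ge r$, and a column labeled $r$ before all columns with $c_j\le r$. Say they meet in position $(p,q)$, and extend $w$ to $w'$ by $w'(p)=q$.

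Every entry of the quadrant $\{i\ge p,\ j\le q\}$ lies in $I$, except the one at $(p,q)$. By the rank criterion for Bruhat order, each $v'\ge w'$ has a point in this quadrant. So if the monomial of $v'$ is not in $I$, then $(p,q)$ is its only such point. Deleting that point gives $v\in S_M$, and $v'\ge w'$ is equivalent to $v\ge w$. The deleted point takes part in exactly $p-q$ inversions, both in $v'$ and in $w'$.

Deleting a common point preserves Kazhdan--Lusztig polynomials when it preserves the difference of the lengths \cite[Lemma 2.1, Corollary 6.3]{WY}. Therefore $\Imm_{w'}\equiv x_{r,r}b_\m \pmod I$. This is nonzero modulo $I$, so $\Imm_{w'}=b_{x_{r,r}\m}$.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $\m\notin I$ and $p_2^\perp\phi(b_\m)=0$, then $\m^+$ is semistandard.
\end{proposition}

\begin{proof}
The upper unitriangular group acts by row operations on the zero set of $I$. Its Lie algebra is generated by the $\partial_r$, so by Lemma \ref{lem:p2} the restriction of $b_\m$ to this set is invariant. Let $D$ be the submatrix of $x$ on the columns $2n-1,\ldots,3,1$. On the zero set of $I$ it is upper triangular, so $\operatorname{diag}(x_{r,r})D^{-1}$ is unitriangular wherever it is defined. There we get $b_\m(x)=b_\m(D^{-1}x)\prod_r x_{r,r}^{d_r}$. Clearing denominators and using Lemma \ref{lem:pad},
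\[
b_{\m^+}\equiv b_\m(\operatorname{adj}(D)\,x)\pmod I.
\]
By Cramer's rule the right side is a polynomial in maximal minors. By Lemma \ref{lem:ideal}, $b_{\m^+}$ occurs in its expansion in the dual canonical basis. Now (B2) applies.
\end{proof}

\section{Main results}\label{sec:main}

We begin with the case to which the general one will be reduced. It concerns the homogeneous coordinate ring of the Grassmannian.

\begin{theorem}\label{th:grass}
If a dual canonical basis element $b$ is a polynomial in the maximal minors of $x$, then $\phi(b)$ is Schur $P$-positive.
\end{theorem}

\begin{example}
The basis elements of degree one in the minors are the minors themselves, and for them this is the theorem of Ardila--Serrano and DeWitt. In degree two there are already basis elements which are not products of minors. One of them shows that $s_{\delta_n/1}\,s_{\delta_n/332}\ge_P s_{\delta_n}\,s_{\delta_n/333}$ for $n\ge5$.
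\end{example}

\begin{definition}
Let $A=(h_{r_i-c_j})$ be an $M\times M$ Hurwitz matrix. A permutation $w\in S_M$ is \emph{$A$-compatible} if there is an injection $i\mapsto i'$ from $\{i: r_i-c_{w(i)}\ge2\}$ to $\{1,\ldots,M\}$ such that
\[
r_{i'}=r_i-2\qquad\text{and}\qquad c_{w(i')}<c_{w(i)}.
\]
\end{definition}

\begin{theorem}\label{th:main}
Let $A$ be a Hurwitz matrix and suppose that $\Imm_w(A)\ne0$. The following are equivalent:
\begin{enumerate}
\item $\Imm_w(A)$ is Schur $P$-positive;
\item $\Imm_w(A)$ lies in $\Gamma$;
\item $\Imm_w(A)$, written in the power sums, does not involve $p_2$;
\item $w$ is $A$-compatible.
\end{enumerate}
Moreover, every nonnegative combination of Kazhdan--Lusztig immanants of Hurwitz matrices which lies in $\Gamma$ is Schur $P$-positive.
\end{theorem}

\begin{example}
Take $r=(3,3,1)$ and $c=(2,1,0)$. The permutation $213$ gives the pairs $(r_i,c_{w(i)})=(3,1),(3,2),(1,0)$. It is compatible, and $\Imm_{213}(A)=h_2h_1^2-h_3h_1=P_{31}$. The permutation $312$ gives the pairs $(3,0),(3,2),(1,1)$. It is not compatible, and $\Imm_{312}(A)=h_3h_1\notin\Gamma$.
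\end{example}

\begin{remark}
Reflecting a matrix in its antidiagonal permutes its Kazhdan--Lusztig immanants. So the equivalence of (1)--(3) also holds when the $c_j$ all have the same parity. This covers the rotated staircase shapes.
\end{remark}

Our second result strengthens, for staircases, the inequalities \cite[Theorems 5 and 11]{LPP}. The second of those was conjectured by Okounkov.

\begin{theorem}\label{th:ineq}
\begin{enumerate}
\item If $m\le n$, $\mu\subset\delta_n$ and $\nu\subset\delta_m$, then
\[
s_{\delta_n/(\mu\vee\nu)}\,s_{\delta_m/(\mu\wedge\nu)}\ \ge_P\ s_{\delta_n/\mu}\,s_{\delta_m/\nu}.
\]
\item If $\mu,\nu\subset\delta_n$, then
\[
s_{\delta_n/\lceil\frac{\mu+\nu}2\rceil}\,s_{\delta_n/\lfloor\frac{\mu+\nu}2\rfloor}\ \ge_P\ s_{\delta_n/\mu}\,s_{\delta_n/\nu}.
\]
\end{enumerate}
\end{theorem}

\begin{example}
We have
\begin{align*}
s_{321/1}\,s_{21}-s_{321}\,s_{21/1}&=(P_{53}+P_{521}+P_{431})-(P_{521}+P_{431}),\\
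s_{321/1}^2-s_{321}\,s_{321/2}&=P_{64}+P_{631}+P_{541}+P_{532}.
\end{align*}
\end{example}

When $n-m$ is even, part (1) follows from Theorem \ref{th:main}. When it is odd the relevant matrix is not Hurwitz, and we need a separate argument.

\section{Degenerations of isotropic flags}\label{sec:flags}

Let $(E,\omega)$ be a complex symplectic space of dimension $2M$. Let $\IF(E)$ be the variety of isotropic flags $0=V_0\subset V_1\subset\cdots\subset V_M$ with $\dim V_j=j$. Here, and on an ordinary flag variety $\Fl(W)$, let $z_j$ be the first Chern class of $(V_j/V_{j-1})^*$. Put $H(z)=\sum_kh_kz^k$. For $c_1\ge\cdots\ge c_M\ge0$ and a cycle $Z$ on $\IF(E)$, define
\[
\Phi_c(Z)=\int_Z\ \prod_{j=1}^M z_j^{c_j}H(z_j)\ \in\Lambda .
\]

\begin{lemma}\label{lem:integral}
If $Z$ is effective, then $\Phi_c(Z)$ is Schur $P$-positive. Moreover
\begin{equation}\label{eq:det}
\Phi_c(\IF(E))=\det\big(h_{2(M-i)+1-c_j}\big).
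\end{equation}
\end{lemma}

\begin{proof}
By Pragacz \cite{Pra}, there is a homomorphism from $\Gamma$ to the cohomology of the Lagrangian Grassmannian of $E$ which sends $\sum_k Q_kt^k$ to $\prod_j(1+z_jt)$. It sends each $Q_\kappa$ to a Schubert class $\sigma_\kappa$ or to zero. Since $\prod_j(1-z_j^2t^2)=1$, the even power sums of the $z_j$ vanish, and $2p_k$ is sent to $\sum_jz_j^k$ for odd $k$. The Cauchy identity $\sum_\kappa P_\kappa\otimes Q_\kappa=\exp\sum_{k\text{ odd}}\frac2k\,p_k\otimes p_k$ then gives
\[
\prod_jH(z_j)=\sum_\kappa P_\kappa\,\sigma_\kappa .
\]
The monomial $\prod_j z_j^{c_j}$ is a product of top Chern classes $z_1\cdots z_j$ of the globally generated bundles $V_j^*$. Its cap product with $Z$ is thus represented by an effective cycle \cite[Chapter 12]{Ful}. By Kleiman transversality, each $\sigma_\kappa$ has nonnegative degree on that cycle.

Integration over $\IF(E)$ is anti-invariant under signed permutations of the $z_j$. So a monomial of degree $M^2$ integrates to zero unless its exponents are distinct and odd, that is, a permutation of $(2M-1,\ldots,3,1)$. As $\IF(E)$ is a tower of projective bundles, $\int z_1^{2M-1}z_2^{2M-3}\cdots z_M=1$. This proves \eqref{eq:det}.
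\end{proof}

We will use the following fact repeatedly. Suppose $Y$ is projective and $Z\subset\LL\times Y$ is a closed irreducible subvariety dominating $\LL$. Then the fibers $Z_\tau$ have pure dimension $\dim Z-1$, and their cycles $[Z_\tau]$ are rationally equivalent \cite[\S1.6]{Ful}.

Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. If $X$ is nilpotent of Jordan type $\lambda$, the \emph{Springer fiber} $\mathcal B_\lambda$ of $X$-stable flags has $f^\lambda$ components, each of dimension $\sum_i(i-1)\lambda_i$ \cite{Spa}. We need a symplectic counterpart. It is contained in \cite{Kat,NRS}, but the proof is short.

\begin{lemma}\label{lem:exotic}
Let $T$ be a self-adjoint nilpotent operator on $E$ of Jordan type $\lambda\cup\lambda$. The variety of $T$-stable flags in $\IF(E)$ has dimension at most $e(\lambda)=\sum_i(2i-1)\lambda_i$, and it has at most $f^\lambda$ components of that dimension.
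\end{lemma}

\begin{proof}
We use induction, sorting flags by the line $V_1\subset\ker T$. Consider a removable box of $\lambda$ in row $i$ and column $k$, and let $\lambda^-$ be obtained by removing it. The lines in $\ker T\cap\im T^{k-1}$ which are not in $\im T^k$ form an open subset of $\mathbb P^{2i-1}$. These subsets partition $\mathbb P(\ker T)$.

Let $V_1=\CC\,T^{k-1}u$ be such a line. Since $\im T^k=(\ker T^k)^\perp$, some $u'\in\ker T^k$ has $\omega(T^{k-1}u,u')\ne0$. The cyclic subspaces generated by $u$ and $u'$ are isotropic and dual to each other, so their sum is an orthogonal summand of $E$. It follows that $T$ has type $\lambda^-\cup\lambda^-$ on $V_1^\perp/V_1$. The flags over our irreducible set of lines therefore form a variety of dimension at most $2i-1+e(\lambda^-)=e(\lambda)$, with at most $f^{\lambda^-}$ components of that dimension. Finally $\sum f^{\lambda^-}=f^\lambda$.
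\end{proof}

Our first key proposition compares two degenerations. Let $M=dn$, and for $\tau\in\CC$ let $R_\tau=\CC[t]/\prod_{k=1}^d(t-k\tau)$. Using the basis $1,t,\ldots,t^{d-1}$, identify $R_\tau^n$ with a fixed space $W$, and let $X_\tau$ be multiplication by $t$. Give $E=W\oplus W^*$ its standard symplectic form. Then $T_\tau=X_\tau\oplus X_\tau^*$ is self-adjoint.

Let $\pi$ be a word containing each of the letters $1,\ldots,d$ exactly $n$ times. For $\tau\neq0$, consider the flags which are stable under $X_\tau$, respectively $T_\tau$, with eigenvalue $\pi_j\tau$ on $V_j/V_{j-1}$. Taking closures as $\tau$ varies gives irreducible varieties
\[
B_\pi\subset\LL\times\Fl(W),\qquad Z_\pi\subset\LL\times\IF(E).
\]
For $\tau\ne0$, intersecting with the eigenspaces gives $B_{\pi,\tau}\cong\Fl(\CC^n)^d$ and $Z_{\pi,\tau}\cong\IF(\CC^{2n})^d$. The classes $z_j$ with $\pi_j=k$ become, in order, the tautological classes of the $k$th factor. The operator $X_0$ has Jordan type $(d^n)$, and $\dim B_{\pi,0}=d\binom n2=\dim\mathcal B_{(d^n)}$. Hence
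\[
[B_{\pi,0}]=\sum_K m_{\pi,K}[K],
\]
where $K$ runs over the components of $\mathcal B_{(d^n)}$.

\begin{proposition}\label{prop:transfer}
There are subvarieties $\widetilde K\subset\IF(E)$, independent of $\pi$, such that $[Z_{\pi,0}]=\sum_Km_{\pi,K}[\widetilde K]$ for every $\pi$.
\end{proposition}

\begin{proof}
Let $O\subset\IF(E)$ be the open set where $V_M$ is the graph of a symmetric map $\theta:W\to W^*$. Projecting flags to $W$ identifies $O$ with $\operatorname{Sym}^2W^*\times\Fl(W)$. A point $(\theta,F)$ is $T_\tau$-stable exactly when $\theta X_\tau=X_\tau^*\theta$ and $F$ is $X_\tau$-stable, and then the eigenvalues along the two flags agree.

The solutions $\theta$ form the dual space $\Sigma_\tau$ of $\operatorname{Sym}^2_{R_\tau}(R_\tau^n)$. It has dimension $d\binom{n+1}2$ for every $\tau$, so these spaces form a vector bundle $\Sigma$ over $\LL$. Consequently
\[
Z_\pi\cap(\LL\times O)=\Sigma\times_{\LL}B_\pi,
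\]
since both sides are irreducible, closed in $\LL\times O$, and equal over $\tau\neq0$. Let $\widetilde K$ be the closure of $\Sigma_0\times K$. The required identity then holds on $O$.

It remains to see that no component of $Z_{\pi,0}$ misses $O$. Such a component consists of $T_0$-stable flags and has dimension $dn^2=e((d^n))$. The $\widetilde K$ are already $f^{(d^n)}$ distinct varieties of $T_0$-stable flags, of dimension $d\binom{n+1}2+d\binom n2=dn^2$. By Lemma \ref{lem:exotic} there are no others.
\end{proof}

The second key proposition treats two factors of different sizes. Let $U$ be a symplectic space of dimension $2n$, with a nonzero vector $v$ if $n\ge1$. For the rest of this section let $R_\tau=\CC[t]/(t^2-\tau^2)$, and regard $E=U\oplus tU$ as $R_\tau\otimes U$. Let $\omega$ be the coefficient of $t$ in the $R_\tau$-bilinear extension of the form on $U$. It does not depend on $\tau$, and $t$ is self-adjoint. Put $v_\tau=(t+\tau)v$ and
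\[
\mathcal Z^n=\{(\tau,V_\bullet)\in\LL\times\IF(E): \text{each $V_j$ is an $R_\tau$-submodule, and } v_\tau\in V_{2n}\}.
\]

Let $\epsilon$ be a word with $n$ letters $-$ and $n$ letters $+$. Let $Z_\epsilon\subset\mathcal Z^n$ be the closure of the locus where $\tau\ne0$ and $t$ acts on $V_j/V_{j-1}$ by $\epsilon_j\tau$. For $\tau\neq0$ the eigenspaces of $t$ are $E_\pm=(t\pm\tau)U$, and
\begin{equation}\label{eq:twofactors}
Z_{\epsilon,\tau}\cong\IF(E_-)\times\{F\in\IF(E_+):v_\tau\in F_n\}.
\end{equation}
This is irreducible of dimension $2n^2-n$.

Draw $\epsilon$ as a path starting at height $0$, stepping up for $-$ and down for $+$. Fix $k\ge0$, and let $\epsilon^*$ be obtained by reflecting upward every part of the path lying below height $-k$.

\begin{proposition}\label{prop:reflect}
The cycle $[Z_{\epsilon^*,0}]-[Z_{\epsilon,0}]$ is effective.
\end{proposition}

\begin{proof}
Let $K$ be a component of the fiber $\mathcal Z^n_0$, and let $\mult_\epsilon K$ be its coefficient in $[Z_{\epsilon,0}]$. We show by induction on $n$ that $\dim K\le2n^2-n$ and $\mult_\epsilon K\le\mult_{\epsilon^*}K$. This suffices, since the dimension bound makes every component of $Z_{\epsilon,0}$ a component of $\mathcal Z_0^n$. The case $n=0$ is trivial.

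\smallskip
\noindent\textbf{Case 1:} For some $i$, the operator $t$ is nonzero on $V_{i+1}/V_{i-1}$ at a general point of $K$.

Let $\mathcal U$ consist of the points of $\mathcal Z^n$ together with a vector $u$ such that $V_{i+1}=V_{i-1}\oplus N$, where $N=R_\tau u$. It is open in a vector bundle of rank $i+1$ over $\mathcal Z^n$, and the preimage $K'$ of $K$ is nonempty.

The pair $(\tau,u)$ is subject to two conditions: $N$ is free, and $\omega(u,v_\tau)=0$. Then $\bar E=N^\perp/N$ is a free symplectic $R_\tau$-module of rank $2n-2$. Let $\bar v_\tau$ be the image of $v_\tau$ in it. Given $(\tau,u)$, a point of $\mathcal U$ amounts to the following data:
\begin{itemize}
\item a flag $\bar V_\bullet\in\IF(\bar E)$ of submodules with $\bar v_\tau\in\bar V_{2n-2}$;
\item an $R_\tau$-linear lift $V_{i-1}\subset N^\perp$ of $\bar V_{i-1}$; the lifts form a torsor under $\operatorname{Hom}_{R_\tau}(\bar V_{i-1},N)\cong\bar V_{i-1}^*$, of dimension $i-1$;
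\item a scalar $a$ with $a^2=\tau^2$, which gives $V_i=V_{i-1}\oplus\CC(t+a)u$.
\end{itemize}

\noindent\textbf{Case 1.1:} $n\ge2$, and $\bar v_0=0$ throughout $K'$.

Then $tu\in\CC\,tv$, so $u$ lies in the space $\CC v+tU$ of dimension $2n+1$. By Lemma \ref{lem:exotic} for $\lambda=(2^{n-1})$,
\[
\dim K\le(2n+1)+2(n-1)^2+(i-1)-(i+1)=2n^2-2n+1<2n^2-n.
\]
So all the multiplicities of $K$ vanish.

\smallskip
\noindent\textbf{Case 1.2:} $n=1$, or $\bar v_0\neq0$ at a general point of $K'$.

The pairs $(\tau,u)$ form a variety $\mathcal S$ which is smooth over $\LL$, with irreducible fibers of dimension $4n-1$. We work locally on $\mathcal S$, near the image of a general point of $K'$. If $n\geq2$, then $\bar v_\tau$ is nonzero and killed by $t-\tau$, so it is $t+\tau$ times a member of a symplectic basis of $\bar E$. Thus $(\bar E,\bar v_\tau)$ is locally isomorphic to the standard pair for $n-1$. The surjection $N^\perp\to\bar E$ also splits locally. Hence $\mathcal U$ is locally a vector bundle of rank $i-1$ over
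\[
\mathcal S\times_{\LL}\mathcal Z^{n-1}\times_{\LL}\{a^2=\tau^2\}.
\]
So $K'$ comes from a component $\bar K$ of $\mathcal Z_0^{n-1}$, and $\dim K=\dim\bar K+4n-3\le2n^2-n$.

If $\epsilon_i=\epsilon_{i+1}$, the preimage of $Z_\epsilon$ in $\mathcal U$ is empty, so $\mult_\epsilon K=0$. Otherwise let $\bar\epsilon$ be obtained by deleting these two letters. The preimage of $Z_\epsilon$ is then the preimage of $Z_{\bar\epsilon}\times_{\LL}\{a=\epsilon_i\tau\}$. Smooth pullback preserves multiplicities, so $\mult_\epsilon K=\mult_{\bar\epsilon}\bar K$. The path of $\epsilon$ has equal heights at times $i-1$ and $i+1$, so the path of $\epsilon^*$ does too, and deleting the two letters commutes with reflection. By induction,
\[
\mult_\epsilon K=\mult_{\bar\epsilon}\bar K\le\mult_{(\bar\epsilon)^*}\bar K=\mult_{\epsilon^*}K.
\]

\noindent\textbf{Case 2:} We have $tV_{i+1}\subset V_{i-1}$ on $K$ for every $i$.

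Moving $V_i$ between $V_{i-1}$ and $V_{i+1}$ sweeps out an irreducible subset of $\mathcal Z_0^n$ containing $K$. This subset must equal $K$. So whenever $K$ contains a flag, it contains all flags in the same space $V_{2n}$. This forces $tV_{2n}=0$. Hence $K=\Fl(tU)$, which has dimension $2n^2-n$.

Near $K$ we can write $V_{2n}=\{Xy+ty:y\in U\}$, and view the flag as a flag $F$ in $U$. The conditions defining $\mathcal Z^n$ say that $X\in\mathfrak{sp}(U)$, $X^2=\tau^2$, $Xv=\tau v$, and $X$ preserves $F$. The operator $t$ acts as $X$. For general $F$, each $F_{2j}$ is nondegenerate, and $U$ is the orthogonal sum of the planes $U_j=F_{2j}\cap F_{2j-2}^\perp$. Moreover the component $v_j\in U_j$ of $v$ is not in $F_{2j-1}$.

Now $X$ preserves $U_j$, has trace zero on it, and satisfies $Xv_j=\tau v_j$. So it acts by $\tau$ on $F_{2j}/F_{2j-1}$ and by $-\tau$ on $F_{2j-1}/F_{2j-2}$. Therefore $\mult_\epsilon K=0$ unless $\epsilon=(-,+,\ldots,-,+)$, and for that word $\epsilon^*=\epsilon$.
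\end{proof}

\section{Proofs of the main results}\label{sec:proof}

We quote two more results. For a cycle $K$ of dimension $e$ on $\Fl(\CC^M)$, define its \emph{volume polynomial} $\vol_K(y)=\frac1{e!}\int_K(y_1z_1+\cdots+y_Mz_M)^e$.

\begin{theorem}[Springer, Joseph, Hotta]\label{th:joseph}
Let $K$ range over the components of all Springer fibers $\mathcal B_\lambda$ with $|\lambda|=M$.
\begin{enumerate}
\item The polynomials $\vol_K$ are linearly independent.
\item Let $L$ be a simple highest weight $\mathfrak{gl}_M$-module with integral highest weight. The term of lowest degree in the Taylor series of
\[
\prod_{i<j}(1-e^{y_j-y_i})\cdot\operatorname{ch}L
\]
is a nonnegative combination of the $\vol_K$.
\end{enumerate}
\end{theorem}

Part (1) holds because, for each $\lambda$, these polynomials are a basis of the irreducible Springer representation attached to $\lambda$ \cite[\S6.5]{CG}. In part (2), the lowest term is the multidegree of the associated cycle of $L$, which is a positive sum of orbital varieties \cite{Jos84,BB}. The multidegree of an orbital variety is a positive multiple of the corresponding $\vol_K$; see \cite{Hot,Jos89} and \cite[\S7.4]{CG}.

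For strictly decreasing sequences $R,C$ of length $n$, put $[R|C]=\det(h_{R_i-C_j})$.

\begin{theorem}[Lam--Postnikov--Pylyavskyy {\cite[proof of Theorem 10]{LPP}}]\label{th:lpp}
The difference
\[
[R\vee R'|C\vee C']\,[R\wedge R'|C\wedge C']-[R|C]\,[R'|C']
\]
is a nonnegative combination of Kazhdan--Lusztig immanants of the Jacobi--Trudi matrix with rows $R\cup R'$ and columns $C\cup C'$, taken as multisets.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:grass}]
Write $b=\Imm_w(x_{r_i,c_j})$. Its monomial is semistandard by (B2), so each row label occurs the same number $d$ of times, and $M=dn$. Give the columns distinct labels by setting $f=\Imm_w(x_{r_i,M-j})$. This is again a basis element with a semistandard monomial, and it is linear in each of its $M$ columns. By (B2),
\[
f=\sum_\pi a_\pi\Delta_\pi\qquad(a_\pi\in\QQ),
\]
where $\pi$ runs over the words of Proposition \ref{prop:transfer}, and $\Delta_\pi$ is the product over $k$ of the maximal minors on the columns $\{M-j:\pi_j=k\}$. For each component $K$ of $\mathcal B_{(d^n)}$ put $n_K=\sum_\pi a_\pi m_{\pi,K}$.

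We claim that $n_K\ge0$. Substitute $x_{r,M-j}\mapsto y_j^{(r-1)/2}$ in $f$ to get
\[
\hat f(y)=\sum_\pi a_\pi\prod_{i<j,\ \pi_i=\pi_j}(y_i-y_j).
\]
The volume polynomial of $\Fl(\CC^n)$ is $\prod_{i<j}(y_i-y_j)/(j-i)$, and $B_{\pi,1}$ is rationally equivalent to $B_{\pi,0}$. With $\gamma=(1!\,2!\cdots(n-1)!)^d$, it follows that
\begin{equation}\label{eq:vol}
\hat f=\gamma\sum_\pi a_\pi\vol_{B_{\pi,1}}=\gamma\sum_Kn_K\vol_K .
\end{equation}

On the other hand, $\xi_i=(r_i-1)/2$ defines a dominant integral weight $\xi$, and $\hat f(e^{y_1},\ldots,e^{y_M})=\Imm_w(e^{\xi_iy_j})$. We apply the Kazhdan--Lusztig character formula, translated to the possibly singular weight $\xi$ \cite[Chapters 7 and 8]{Hum}. It says that this immanant is either zero or equal to
\[
e^{\rho}\prod_{i<j}(1-e^{y_j-y_i})\cdot\operatorname{ch}L,
\]
where $L$ is the simple module of highest weight $w\xi-\rho$. If $\hat f\ne0$, the lowest term of $\hat f(e^{y_1},\ldots,e^{y_M})$ is $\hat f(y)$, because that of $e^{y_i}-e^{y_j}$ is $y_i-y_j$. So in all cases $\hat f$ is a nonnegative combination of volume polynomials, by Theorem \ref{th:joseph}(2). Comparing with \eqref{eq:vol} and using Theorem \ref{th:joseph}(1) proves the claim.

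Finally substitute $x_{r,M-j}\mapsto h_{r-c_j}$. This sends $f$ to $\phi(b)$. By \eqref{eq:det}, applied to each factor of $Z_{\pi,1}$, it sends $\Delta_\pi$ to $\Phi_c(Z_{\pi,1})=\Phi_c([Z_{\pi,0}])$. Proposition \ref{prop:transfer} gives
\begin{equation}\label{eq:formula}
\phi(b)=\sum_Kn_K\,\Phi_c(\widetilde K)=\sum_\kappa\Big(\sum_Kn_K\int_{\widetilde K}z_1^{c_1}\cdots z_M^{c_M}\,\sigma_\kappa\Big)P_\kappa .
\end{equation}
This is Schur $P$-positive by Lemma \ref{lem:integral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $\Imm_w(A)=\phi(b_\m)$ with $\m=\prod_ix_{r_i,c_{w(i)}}$. As this is nonzero, $\m\notin I$.

We first check that $w$ is $A$-compatible exactly when $\m^+$ is semistandard. All factors of $\m^+$ in row $r-2$ have column label at most $r-2$. So a factor $x_{r,c}$ with $r-c\le1$ may be matched with any of them. A factor with $r-c\ge2$ belongs to $\m$ and has $r\geq3$. It must be matched with a factor of column label less than $r-2$, which also belongs to $\m$. Since all rows of $\m^+$ have the same number of factors, the two conditions agree.

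The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear, and $(3)\Rightarrow(4)$ is Proposition \ref{prop:necessary}. If (4) holds, then $b_{\m^+}$ is a polynomial in maximal minors by (B2). So $\phi(b_\m)=\phi(b_{\m^+})$ is Schur $P$-positive, by Lemma \ref{lem:pad} and Theorem \ref{th:grass}.

For the last assertion, apply $p_2^\perp$ to a positive combination lying in $\Gamma$. The images of the terms are Schur positive by Lemma \ref{lem:p2}, and their sum is zero. Thus each term satisfies (3), and hence (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ineq}]
(1) Put $\alpha_i=\mu_i+n-i$ for $1\le i\le n$.

Suppose that $n-m$ is even. Take $R_i=2(n-i)+1$ and $C=\alpha$. For $i\le m$ take $R'_i=R_i-(n-m)$ and $C'_i=\nu_i+n-i$, and for $m<i\le n$ take $R_i'=C_i'=1-2i$. The difference in Theorem \ref{th:lpp} is then the one in the statement, and it lies in $\Gamma$. All row labels are odd, so Theorem \ref{th:main} applies.

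Suppose now that $n-m=2k+1$. Define $\beta_1>\cdots>\beta_n\ge0$ by $\beta_{k+i}=\nu_i+n-i$ for $1\le i\le m$, and $\beta_j=2(n-j)$ for all other $j$. Merge $\alpha$ and $\beta$ into a weakly decreasing sequence $c$. Let $\epsilon$ have $-$ in the positions of $\alpha$ and $+$ in those of $\beta$.

The second factor in \eqref{eq:twofactors} is the transverse zero locus of the section $\omega(v_\tau,\cdot)$ of $F_n^*$. Its class is therefore the product of the $n$ tautological classes, and \eqref{eq:det} gives
\[
\Phi_c(Z_{\epsilon,1})=\det\big(h_{2(n-i)+1-\alpha_j}\big)\det\big(h_{2(n-i)-\beta_j}\big)=s_{\delta_n/\mu}\,s_{\delta_m/\nu}.
\]
Here the second matrix is block triangular. Its middle block is the Jacobi--Trudi matrix of $\delta_m/\nu$, and its other two diagonal blocks are unitriangular.

If a prefix of $\epsilon$ has $p$ minus signs and $q$ plus signs, the same prefix of $\epsilon^*$ has $\max(p,q-k)$ minus signs. So passing to $\epsilon^*$ replaces $(\alpha_i,\beta_{k+i})$ by $(\alpha_i\vee\beta_{k+i},\,\alpha_i\wedge\beta_{k+i})$ for all $i\le n-k$. For $i>m$ nothing changes, since $\beta_{k+i}\le n-i\le\alpha_i$. Hence
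\[
\Phi_c(Z_{\epsilon^*,1})=s_{\delta_n/(\mu\vee\nu)}\,s_{\delta_m/(\mu\wedge\nu)}.
\]
The difference of the two products is $\Phi_c([Z_{\epsilon^*,0}]-[Z_{\epsilon,0}])$. It is Schur $P$-positive by Proposition \ref{prop:reflect} and Lemma \ref{lem:integral}.

(2) We have $s_{\delta_n/\nu}=s_{\delta_{n+1}/\nu^+}$ for $\nu^+=(\nu_1+1,\ldots,\nu_n+1,1)$. Apply (1) to $\delta_{n+1}/\nu^+$ and $\delta_n/\mu$. It shows that $s_{\delta_n/\mu}s_{\delta_n/\nu}$ weakly increases in the order $\ge_P$ when we replace $(\mu_i,\nu_i)$ by $(\nu_i+1,\mu_i-1)$ for all $i$ with $\mu_i\ge\nu_i+2$. The same holds with $\mu$ and $\nu$ exchanged. Each nontrivial step preserves $\mu+\nu$ and decreases $\sum_i(\mu_i-\nu_i)^2$, so we eventually have $|\mu_i-\nu_i|\le1$ for all $i$. One application of (1) with $m=n$ finishes the proof.
\end{proof}

\section{Further Work}

\begin{itemize}
\item We were not able to remove the parity hypothesis. Is every Kazhdan--Lusztig immanant of an arbitrary Jacobi--Trudi matrix Schur $P$-positive whenever it lies in $\Gamma$? For determinants this follows from DeWitt's classification. In general Lemma \ref{lem:p2} fails, so our reduction does not apply.

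\item Formula \eqref{eq:formula} expresses the coefficients as intersection numbers on components of an exotic Springer fiber. We do not have a tableau rule like that of \cite{AS} beyond determinants. Temperley--Lieb immanants are the natural first case, since their Schur expansions are known \cite{NP}.

\item Lam and Pylyavskyy \cite{LP} conjectured a cell transfer inequality for skew Schur $Q$-functions. Theorem \ref{th:ineq} does not imply it, but the method of Proposition \ref{prop:reflect} may be relevant.
\end{itemize}

\end{document}
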